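\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{Ergodicity and weak mixing for finitely divisible stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G10, 60E07, 37A25, 37A50, 43A77}
\keywords{Stationary process, convolution root, ergodicity, weak mixing, Kronecker factor}

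\begin{document}

\begin{abstract}
Let a stationary process be indexed by an arbitrary group, and suppose that its characteristic functions have no zeros. We prove that if it is ergodic and has an $n$-th convolution root for a single $n\geq2$, then it is weakly mixing. In particular, all ergodic infinitely divisible stationary processes are weakly mixing, with no separability assumption. When zeros are allowed the statement fails, and we determine exactly when a convolution power of a stationary process is ergodic. For abelian indexing groups we also treat two summands with different laws. The proofs rest on a rigidity theorem for functions on compact groups, obtained from the Hilbert--Mumford criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, with no topology and of any cardinality. A real valued process $\X=(X_g)_{g\in G}$ is \emph{stationary} when left translations of the index preserve its law. We call it \emph{$n$-divisible} when each of its finite dimensional distributions is an $n$-th convolution power, and \emph{zero-free} when none of its finite dimensional characteristic functions has a zero. An infinitely divisible process is $n$-divisible for every $n$, and it is zero-free \cite[Lemma~7.5]{Sato}.

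\smallskip

Avraham-Re'em and Roy \cite{AR} proved that, for every $G$, an ergodic infinitely divisible stationary process is weakly mixing provided that it is separable in probability. We remove the separability assumption, and we show that a single convolution root can replace infinite divisibility.

\begin{mainthm}
Let $G$ be any group and let $n\geq2$. Every ergodic, zero-free, $n$-divisible stationary $G$-process is weakly mixing.
\end{mainthm}

\begin{maincor}
Every ergodic infinitely divisible stationary process is weakly mixing.
\end{maincor}

Write $\Y\oplus\Z$ for the sum of independent copies of $\Y$ and $\Z$, write $\Y\otimes\Z$ for the corresponding pair, and write $\Y^{\oplus n}$ for the sum of $n$ independent copies of $\Y$. By definition, $\Y$ is weakly mixing when $\Y\otimes\Y$ is ergodic. Our proof shows that for zero-free $\Y$, it is enough that the sum $\Y\oplus\Y$ be ergodic.

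\smallskip

The zero-free assumption cannot be dropped, for any $n$, even when $G=\mathbb{Z}$ and all moments are finite (Example~\ref{exm:sharp}). The next theorem describes all the exceptions that have a stationary root, and assumes nothing about that root.

\begin{thm}\label{thm:class}
Let $G$ be any group, $\Y$ a stationary $G$-process, and $n\geq2$. Then $\Y^{\oplus n}$ is ergodic if and only if $\Y$ is ergodic and its Kronecker factor $\cK$ can be identified with an action of $G$ by affine maps on a compact abelian group $H$, equipped with Haar measure, so that:
\begin{enumerate}
\item $nH=H$;
\item for every finitely supported $a:G\to\R$, the function $\mathbb{E}[\exp(i\sum_g a_gY_g)\mid\cK]$ is a scalar multiple of a character of $H$.
\end{enumerate}
In this case, $\Y^{\oplus n}$ is weakly mixing if and only if $H$ is trivial.
\end{thm}

Over abelian groups, the summands need not have the same law.

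\begin{thm}\label{thm:two}
Let $G$ be an abelian group, and let $\Y$ and $\Z$ be zero-free stationary $G$-processes. Then $\Y\oplus\Z$ is ergodic if and only if $\Y\otimes\Z$ is ergodic, that is, if and only if $\Y$ and $\Z$ are ergodic and share no nontrivial eigenvalue.
\end{thm}

Two cases are left open. First, we do not know whether Theorem~\ref{thm:two} extends to nonabelian $G$; its analogue for processes with values in a finite abelian group does not (Example~\ref{exm:quad}). Second, Theorem~\ref{thm:class} does not cover an $n$-divisible process that has no stationary root. Such a process cannot be zero-free.

\subsubsection*{Previous results}

The equivalence of ergodicity and weak mixing is classical for Gaussian processes; see Maruyama \cite{Mar}. For $G=\mathbb{Z}$ or $\R$ it was proved by Podg\'orski \cite{Pod} for symmetric stable processes, by Cambanis, Podg\'orski and Weron \cite{CPW} for symmetric infinitely divisible processes, and by Rosi\'nski and \.Zak \cite{RZ} without symmetry. Roy \cite{Roy} gave a proof through Poisson suspensions. Extensions to $\mathbb{Z}^d$ and $\R^d$ are in \cite{WRS,PV}, and stable processes on countable amenable groups are treated in \cite{A}. Kabluchko and Schlather \cite{KS} proved the analogue for max-infinitely divisible processes.

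\smallskip

The most general earlier result known to us is that of \cite{AR}. Its proof passes to a countable group and then applies the Maruyama representation. A process with only one convolution root has no L\'evy--Khintchine representation, so that route is not available here. Theorem~\ref{thm:two} strengthens, for abelian groups, an observation of Samorodnitsky \cite{Sam} (see \cite[Lemma~2.3]{AR}): the summands of an ergodic zero-free sum are ergodic.

\subsubsection*{About the Proof}

We condition the exponentials $\exp(i\sum_g a_gY_g)$ on the Kronecker factor, and view the results as functions on a compact group $K$, following Mackey \cite{Mac}. Ergodicity of $\Y^{\oplus n}$ then becomes an integral identity for all products of these functions. The new ingredient is Theorem~\ref{thm:rigid}, which says that this identity forces each function to be constant or to have mean zero.

\smallskip

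To prove it, we first upgrade the identity from $n$ factors to any number of factors. This uses the principle that higher order autocorrelations determine a function up to translation, which goes back to Adler and Konheim \cite{AK}. The Hilbert--Mumford criterion then produces a holomorphic curve of functions of constant modulus, and the Cauchy--Schwarz inequality shows that the curve is constant. The link between multiplicativity of Haar measure, analytic structure and the Hilbert--Mumford criterion appears in Gichev's work on invariant function algebras \cite{Gic}.

\subsubsection*{The structure of the paper}

Section~\ref{sct:preli} recalls the Kronecker factor in the generality we need. Section~\ref{sct:rigid} proves the rigidity theorem. Section~\ref{sct:main} proves Theorem~\ref{thm:class} and the Main Theorem, and Section~\ref{sct:two} proves Theorem~\ref{thm:two}. Applications and examples are in Section~\ref{sct:exm}.

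\section{Stationary processes and the Kronecker factor}\label{sct:preli}

\subsection{Systems and processes}

We use the definitions of \cite[\S2]{AR}. A \textbf{system} is a probability preserving $G$-system $\{T_g\}$ on a probability space $(\Omega,\mathcal{F},\mu)$, which need not be standard. It acts on complex $L^2(\mu)$ by $U_gf=f\circ T_{g^{-1}}$. It is \textbf{ergodic} if the invariant vectors are the constants, and \textbf{weakly mixing} if its product with itself is ergodic. A stationary process is identified with the translation system on $\R^G$, carrying the product $\sigma$-algebra and the law of the process. For finitely supported $a:G\to\R$ put
\[f_a(x)=\exp\Big(i\sum\nolimits_g a_gx_g\Big),\qquad x\in\R^G.\]

We identify a factor with its $L^2$ space. By the monotone class theorem, if a set of bounded functions contains $1$ and is closed under products and conjugation, then its closed linear span is the $L^2$ space of the $\sigma$-algebra it generates. We write $\T$ for the unit circle. On a compact group $K$, integrals are taken against Haar probability measure, and $\lambda_\gamma u(k)=u(\gamma^{-1}k)$.

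\subsection{The Kronecker factor}

For a unitary representation of $G$ on a Hilbert space $\cH$, let $\cH_c$ be the closed span of the finite dimensional invariant subspaces, and let $P$ be the orthogonal projection onto $\cH_c$. The following is standard (cf.\ \cite{BG}). We recall the proof because we assume no separability.

\begin{fct}\label{fct:hilb}
\begin{enumerate}
\item If $M$ is a closed invariant subspace, then $PM=M_c$, and the projection onto the invariant vectors also preserves $M$.
\item $(\cH\otimes\cH')_c=\cH_c\otimes\cH'_c$.
\item A system is weakly mixing if and only if $L^2(\mu)_c=\C$.
\end{enumerate}
\end{fct}

\begin{proof}
The projection onto $M$ commutes with $G$, so it preserves $\cH_c$ and the space of invariant vectors. Being self-adjoint, it commutes with the projections onto both. This gives (1).

An invariant vector of $\cH\otimes\cH'$ is a Hilbert--Schmidt intertwiner $S:\overline{\cH'}\to\cH$, and the eigenspaces of $SS^*$ with nonzero eigenvalue are finite dimensional and invariant. So if $\cH_c=0$, no tensor product with $\cH$ has a nonzero invariant vector. Applying this to $\cH'\otimes\overline V$ with $V$ finite dimensional gives $(\cH\otimes\cH')_c=0$, and (2) follows.

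One direction of (3) follows from (2). For the other, an orthonormal basis $(f_i)$ of a nonzero finite dimensional invariant subspace of $1^\perp$ gives the nonconstant invariant function $\sum_if_i\otimes\overline{f_i}$.
\end{proof}

The next lemma is a version of Mackey's theorem \cite{Mac}.

\begin{lem}\label{lem:model}
For an ergodic system, $L^2(\mu)_c=L^2(\cK)$ for an invariant $\sigma$-algebra $\cK$, the \textbf{Kronecker factor}. There are a compact group $K$, a homomorphism $\tau:G\to K$ with dense image, and a linear isometry $J:L^2(\cK)\to L^2(K)$ that preserves joint distributions and satisfies $JU_g=\lambda_{\tau(g)}J$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebraic sum of the finite dimensional invariant subspaces. If $(f_i)$ is an orthonormal basis of one of them, then $\sum_i|f_i|^2$ is invariant, hence constant. So $\mathcal A$ is a unital $*$-algebra of bounded functions, which gives the first assertion.

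Split $L^2(\cK)$ orthogonally into finite dimensional invariant subspaces, and let $K$ be the closure of the image of $G$ in the product of their unitary groups. Then $K$ acts on $L^2(\cK)$ by strong limits $U_k$ of Koopman operators. These preserve every finite dimensional invariant subspace, so they act on $\mathcal A$ by $*$-automorphisms. Fix a character $\omega$ of the $C^*$-algebra $L^\infty(\mu)$, and put $Jf(k)=\omega(U_k^{-1}f)$. This is an equivariant unital $*$-homomorphism $\mathcal A\to C(K)$. By ergodicity $\int U_k^{-1}f\,dk$ is the constant $\int f\,d\mu$, so $J$ preserves integrals. Hence it preserves mixed moments and joint distributions, and so does its isometric extension to $L^2(\cK)$.
\end{proof}

In particular $P=\mathbb{E}[\,\cdot\mid\cK]$, and $J$ respects conjugation and products of bounded functions.

\section{A rigidity theorem on compact groups}\label{sct:rigid}

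\begin{thm}\label{thm:rigid}
Let $K$ be a compact group and $n\geq2$. Let $\cS\subseteq L^\infty(K)$ be closed under products, conjugation and left translations. Suppose that
\begin{equation}\label{eq:star}
\int_K u(kx_1)\cdots u(kx_n)\,dk=\Big(\int_Ku\Big)^n\qquad\text{for all }u\in\cS\text{ and }x_1,\dots,x_n\in K.
\end{equation}
Then every $u\in\cS$ has constant modulus, and it is either constant or of mean zero.
\end{thm}

\subsection{Two tools}

\begin{lem}\label{lem:corr}
Let $K$ be a compact metrizable group and let $f,h:K\to\T$ be measurable. Suppose that
\[\int\prod_{j=1}^mf(\gamma_jk)^{\epsilon_j}\,dk=\int\prod_{j=1}^mh(\gamma_jk)^{\epsilon_j}\,dk\]
for all $m\geq1$, $\gamma_j\in K$ and $\epsilon_j=\pm1$. Then $f=h(\,\cdot\,z)$ a.e.\ for some $z\in K$.
\end{lem}

\begin{proof}
Put $\rho_h(z)=\operatorname{Re}\int f(\gamma)\overline{h(\gamma z)}\,d\gamma$, and define $\rho_f$ in the same way with $f$ in place of $h$. Write $\rho_h(z)^m$ as an integral over $(\gamma_1,\dots,\gamma_m)$, and integrate first in $z$. The hypothesis gives $\int\rho_h^m=\int\rho_f^m$ for all $m$. So the continuous functions $\rho_h$ and $\rho_f$ have the same distribution. Haar measure has full support, so they have the same maximum, which is $1$. Finally, $\rho_h(z)=1$ means that $f=h(\,\cdot\,z)$ a.e.
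\end{proof}

We use the following form of the Hilbert--Mumford criterion \cite{MFK,GRS}. Its derivation is recalled in Appendix~\ref{app:HM}.

\begin{fct}\label{fct:HM}
Let $L$ be a compact group of unitary operators on a finite dimensional complex Hilbert space $V$. Suppose that every $L$-invariant homogeneous complex polynomial of positive degree vanishes at $w\in V$. Then there is a self-adjoint operator $D$ on $V$ such that $e^{itD}\in L$ for all $t\in\R$, and $w$ is a sum of eigenvectors of $D$ with strictly positive eigenvalues.
\end{fct}

\subsection{Proof of Theorem~\ref{thm:rigid}}

\subsubsection*{Step 1: the modulus}
For $u\in\cS$, apply \eqref{eq:star} to $|u|^2$ with all $x_i$ equal to the identity. We get $\int|u|^{2n}=(\int|u|^2)^n$, so $|u|$ is constant by Jensen's inequality.

Now fix $u\in\cS$ with nonzero mean, rescale it so that $|u|=1$, and put $c=\int u\neq0$. We must show that $u$ is constant. Let $\cU$ be the multiplicative group generated by the left translates of $u$. Its members are scalar multiples of members of $\cS$, so they satisfy \eqref{eq:star}. Only countably many Peter--Weyl components of $u$ are nonzero, so after passing to a quotient we may assume that $K$ is metrizable.

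\subsubsection*{Step 2: any number of factors}
We claim that
\begin{equation}\label{eq:allm}
\int u(kx_1)\cdots u(kx_m)\,dk=c^m\qquad\text{for all }m\geq1\text{ and }x_1,\dots,x_m\in K.
\end{equation}
Let $w\in\cU$ and $x_1,\dots,x_n\in K$. The functions $f=\prod_iw(\,\cdot\,x_i)$ and $h=w^n$ satisfy the hypothesis of Lemma~\ref{lem:corr}. Indeed, by \eqref{eq:star} both integrals there equal $(\int w')^n$, where $w'=\prod_jw(\gamma_j\,\cdot\,)^{\epsilon_j}\in\cU$. Thus a product of $n$ right translates of $w$ is a right translate of $w^n$. Moreover $w^n\in\cU$ and $\int w^n=(\int w)^n$.

Grouping the factors in blocks of $n$, we obtain by induction on $r$ that every product of $n^r$ right translates of $w\in\cU$ has integral $(\int w)^{n^r}$. So \eqref{eq:allm} holds for $m=n^r$. For general $m$, choose $n^r\geq m$, integrate out $x_{m+1},\dots,x_{n^r}$, and divide by $c^{n^r-m}$.

\subsubsection*{Step 3: holomorphic curves}
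Let $(\psi_j)$ be an approximate identity consisting of nonnegative matrix coefficients of integral one. Put $v_j(k)=\int u(kx)\psi_j(x)\,dx$. Then $|v_j|\leq1$, $\int v_j=c$, and $v_j\to u$ in $L^2$. The left translates of $w_j=v_j-c$ span a finite dimensional space $V_j$ of continuous functions of mean zero. By averaging in the $x_i$, we see that \eqref{eq:allm} holds for $v_j$. Expanding the product then gives
\[\int w_j(kx_1)\cdots w_j(kx_m)\,dk=0,\qquad m\geq1.\]
Point evaluations span the dual of $V_j$. Hence every homogeneous polynomial of positive degree on $V_j$ has mean zero on the $K$-orbit of $w_j$, and the invariant ones vanish at $w_j$. Let $D_j$ be the operator given by Fact~\ref{fct:HM}, and define
\[F_j(z)=c+e^{izD_j}w_j,\qquad\operatorname{Im}z\geq0.\]
This is a finite sum of terms $e^{isz}\phi$ with $s\geq0$ and $\phi\in C(K)$. For real $t$, the function $F_j(t)$ is a left translate of $v_j$. For $\operatorname{Im}z>0$ we have $F_j(z)=\int_\R F_j(t)\,d\nu_z(t)$, where $\nu_z$ is the harmonic measure of the upper half plane. So $F_j(z)$ lies in the closed convex hull of the left translates of $v_j$. In particular $|F_j(z)|\leq1$ and $\int F_j(z)=c$.

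Consider
\[\Theta_j(z,z')=\langle F_j(z)^n,F_j(z')^n\rangle-\langle F_j(z),F_j(z')\rangle^n.\]
Applying \eqref{eq:star} to $\lambda_\gamma u\cdot\overline{\lambda_{\gamma'}u}$ gives $\langle(\lambda_\gamma u)^n,(\lambda_{\gamma'}u)^n\rangle=\langle\lambda_\gamma u,\lambda_{\gamma'}u\rangle^n$. Therefore $|\Theta_j(t,t')|\leq4n\|u-v_j\|_2$ for real $t,t'$. Now $\Theta_j$ is a finite linear combination of functions $e^{isz}\overline{e^{is'z'}}$ with $s,s'\geq0$, so $\Theta_j(z,z)=\iint\Theta_j\,d\nu_z\,d\nu_z$. That is,
\begin{equation}\label{eq:almost}
\bigg|\int|F_j(z)|^{2n}-\Big(\int|F_j(z)|^2\Big)^n\bigg|\leq4n\|u-v_j\|_2,\qquad\operatorname{Im}z>0.
\end{equation}

\subsubsection*{Step 4: a nonconstant limit}
Suppose that $u$ is not constant. Then $\Pi u\neq0$ for the projection $\Pi$ onto some nontrivial isotypic subspace of $L^2(K)$. Let $d<\infty$ be the dimension of that subspace. After discarding finitely many $j$, we have $\|\Pi w_j\|_2^2\geq d\delta$ for some $\delta>0$.

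The projection $\Pi$ preserves $V_j$ and commutes with $D_j$. So $\Pi w_j$ is an orthogonal sum of at most $d$ eigenvectors of $D_j$ with positive eigenvalues, and one of them has squared norm at least $\delta$. We are free to multiply $D_j$ by a positive number, and we do so to make the eigenvalue of this eigenvector equal to $1$. Then
\begin{equation}\label{eq:gap}
\|\Pi F_j(i)\|_2^2-\|\Pi F_j(2i)\|_2^2\geq(e^{-2}-e^{-4})\delta.
\end{equation}

The left translates of $u,v_1,v_2,\dots$ form a compact subset of $L^2(K)$. Its closed convex hull is compact and contains every $F_j(z)$. The Cauchy estimates make the $F_j$ locally equicontinuous on the open upper half plane. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a holomorphic map $F$ with values in $L^2(K)$.

We have $|F(z)|\leq1$ and $\int F(z)=c$, and $F$ is not constant by \eqref{eq:gap}. By \eqref{eq:almost} and Jensen's inequality, each $F(z)$ has constant modulus on $K$. Call this modulus $r(z)$, and note that $r(z)\geq|c|>0$.

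\subsubsection*{Step 5: the contradiction}
Since $F$ is bounded in $L^\infty$, Cauchy's formula shows that it is holomorphic as a map into $L^\infty(K)$. So $F^2$ is holomorphic, with derivative $2FF'$. Constant modulus gives $\|F^2\|_2^2=(\|F\|_2^2)^2$. Applying $\partial_z\partial_{\bar z}$ to both sides, we get
\[4r^2\|F'\|_2^2=2r^2\|F'\|_2^2+2|\langle F',F\rangle|^2.\]
Since $r=\|F\|_2$, this is equality in the Cauchy--Schwarz inequality. Hence $F'(z)=\kappa(z)F(z)$ for a scalar $\kappa(z)$. Integrating over $K$ gives $0=\kappa(z)c$. So $F'=0$, which contradicts Step 4. \qed

\section{Proof of the main theorem}\label{sct:main}

\subsection{Convolution powers of a system}

A \textbf{multiplicative family} for a system is a set $\cE$ of measurable functions bounded by $1$ that contains $1$, generates $\mathcal F$ modulo $\mu$, and is closed under products, conjugation and the operators $U_g$. The \textbf{$n$-th convolution power} is the factor $M$ of the $n$-fold product system spanned by the functions
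\[f^{\otimes n}(\omega_1,\dots,\omega_n)=f(\omega_1)\cdots f(\omega_n),\qquad f\in\cE.\]
For a process $\Y$ and $\cE=\{f_a\}$, this factor is $\Y^{\oplus n}$.

\begin{thm}\label{thm:abstract}
Let $\cE$ be a multiplicative family and $n\geq2$. The $n$-th convolution power is ergodic if and only if the system is ergodic and there is a multiplicative group $\cU\supseteq\T$ of unimodular $\cK$-measurable functions such that:
\begin{enumerate}
\item[(a)] $Pf$ is a scalar multiple of a member of $\cU$, for every $f\in\cE$;
\item[(b)] every nonconstant $u\in\cU$ has mean zero;
\item[(c)] if $u\in\cU$ is nonconstant, then so is $u^n$.
\end{enumerate}
In this case, the following are equivalent: the convolution power is weakly mixing; the system is weakly mixing; $\cU=\T$. They hold whenever the members of $\cE$ with nonzero mean span a dense subspace of $L^2(\mu)$.
\end{thm}

\begin{proof}
Suppose that $M$ is ergodic. By Fact~\ref{fct:hilb}(1), the projection of any $\phi\in M$ onto the invariant vectors of $L^2(\mu^{\otimes n})$ is the constant $\int\phi$.

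We first show that the system is ergodic, by a variant of Samorodnitsky's argument. Let $A$ be an invariant set of positive measure, and let $m_A$ be the mean of $f\in\cE$ over $A$. Averaging $f^{\otimes n}$ over the invariant sets $A^n$ and $A\times\Omega^{n-1}$ gives
\[m_A^n=m_A\Big(\int f\Big)^{n-1}=\Big(\int f\Big)^n.\]
Whether or not $\int f$ vanishes, it follows that $m_A=\int f$. So $\mathbf 1_A-\mu(A)$ is orthogonal to $\cE$, and $\mu(A)=1$.

Let $\cS_0$ be the set of finite products of functions $Pf$, $f\in\cE$. It is closed under conjugation and under $G$. By Fact~\ref{fct:hilb}(1) and (2), we have $(Pf)^{\otimes n}=P^{\otimes n}f^{\otimes n}\in M$. The bounded functions in $M$ form an algebra, so $u^{\otimes n}\in M$ for all $u\in\cS_0$. Hence the projection of $u^{\otimes n}$ onto the invariant vectors is $(\int u)^n$.

Take $K$ and $J$ from Lemma~\ref{lem:model}. Since $\tau(G)$ is dense, the projection onto the invariant vectors of $L^2(K^n)$ is the average over diagonal left translations. So $Ju$ satisfies \eqref{eq:star} for almost all $(x_1,\dots,x_n)$, and by continuity for all of them. The closure of $J\cS_0$ in $L^2(K)$ therefore satisfies the hypotheses of Theorem~\ref{thm:rigid}. We conclude that each $u\in\cS_0$ has constant modulus, and is constant or of mean zero. Put
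\[\cU=\{\zeta u/|u|:\ \zeta\in\T,\ u\in\cS_0,\ u\neq0\}.\]
This is a group satisfying (a) and (b). By \eqref{eq:star} we have $\int u^n=(\int u)^n$ on $\cU$, so (c) follows from (b).

\smallskip

Conversely, suppose that the system is ergodic and that $\cU$ satisfies (a)--(c). By (b), two members of $\cU$ are proportional or orthogonal. Since $P\cE$ spans a dense subspace of $L^2(\cK)$, (a) shows that representatives of $\cU/\T$ form an orthonormal basis of $L^2(\cK)$. It also shows that each $u\in\cU$ is proportional to some nonzero $Pf$. In particular $\cU$ is $G$-invariant. By Fact~\ref{fct:hilb}, the corresponding functions $u^{\otimes n}$ form an orthonormal basis of $M_c$. For $u,v\in\cU$, (b) and (c) give
\[\langle u^{\otimes n},v^{\otimes n}\rangle=\Big(\int u\bar v\Big)^n=\int(u\bar v)^n=\langle u^n,v^n\rangle.\]
So $u^{\otimes n}\mapsto u^n$ extends to an equivariant isometry $M_c\to L^2(\mu)$ that sends $1$ to $1$. All invariant vectors of $M$ lie in $M_c$, and the system is ergodic. Hence $M$ is ergodic.

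The two orthonormal bases and Fact~\ref{fct:hilb}(3) give the stated equivalences. Finally, if $f\in\cE$ has nonzero mean, then $Pf$ is constant by (a) and (b). If such $f$ span a dense subspace, then $L^2(\cK)=\C$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:class} and of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We apply Theorem~\ref{thm:abstract} with $\cE=\{f_a\}$. Given $H$, the group $\cU=\T\cdot\widehat H$ satisfies (a)--(c), because $nH=H$ exactly when $\widehat H$ has no $n$-torsion.

Conversely, let $\cU$ be given. Since $\T$ is divisible, $\cU=\T\times\cU_0$ for a subgroup $\cU_0$. Let $H$ be the dual of the discrete group $\cU_0$. Then $\cU_0=\widehat H$ is an orthonormal basis of both $L^2(\cK)$ and $L^2(H)$. The resulting unitary preserves products and integrals on the span of $\cU_0$, so it identifies the two measure algebras. Each $U_g$ is an automorphism of $\T\cdot\widehat H$ that fixes $\T$, so it is induced by an affine map of $H$. Now (c) and (a) become (1) and (2).
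\end{proof}

\begin{lem}\label{lem:root}
If each finite dimensional distribution of a stationary process $\X$ has exactly one $n$-th convolution root, then $\X$ has the law of $\Y^{\oplus n}$ for a stationary process $\Y$.
\end{lem}

\begin{proof}
Marginals and translates of roots are roots. By uniqueness, the roots form a consistent and translation invariant family, and Kolmogorov's theorem applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\X$ be ergodic, zero-free and $n$-divisible. A continuous function $\R^d\to\C\setminus\{0\}$ has only one continuous $n$-th root with a prescribed value at $0$. So Lemma~\ref{lem:root} applies, and $\X$ has the law of $\Y^{\oplus n}$ with $\Y$ stationary. Since $\Y$ is zero-free, every $f_a$ has nonzero mean under its law. By Theorem~\ref{thm:abstract}, both $\Y$ and $\X$ are weakly mixing.
\end{proof}

The Corollary follows, since infinitely divisible processes are zero-free and $2$-divisible.

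\section{Two different summands}\label{sct:two}

We prove Theorem~\ref{thm:two}. Since $G$ is abelian, the Kronecker factor of an ergodic system is spanned by eigenfunctions, and the eigenvalues are simple and form a group. By Fact~\ref{fct:hilb}(2), $\Y\otimes\Z$ is ergodic exactly when $\Y$ and $\Z$ are ergodic and share no nontrivial eigenvalue. In that case its factor $\Y\oplus\Z$ is ergodic.

\smallskip

Assume now that $M=\Y\oplus\Z$ is ergodic. Conditioning $\Y$ on an invariant event does not change the law of the sum. As $\Z$ is zero-free, it does not change the law of $\Y$ either. So $\Y$ is ergodic, and likewise $\Z$; this is Samorodnitsky's observation. Write their eigenvalue groups $\Gamma_Y,\Gamma_Z$ additively, and put $\Lambda=\Gamma_Y\cap\Gamma_Z$. We must show that $\Lambda=0$.

\subsubsection*{Step 1: relations between Fourier coefficients}
Let $K$ be the compact dual of $\Gamma_Y+\Gamma_Z$. By the \emph{spectrum} of a function on $K$ we mean the support of its Fourier transform. Choosing eigenfunctions multiplicatively, we identify the Kronecker factors of $\Y$ and $\Z$ with the functions on $K$ whose spectra lie in $\Gamma_Y$ and $\Gamma_Z$, respectively. The group $G$ acts by a dense group of translations. Let $u_a$ and $v_a$ be the conditional expectations of $f_a$ on these two factors. Both have nonzero mean, and each family spans a dense subspace of its factor.

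Let $\cS$ be the set of finite coordinatewise products of pairs $(\lambda_ku_a,\lambda_kv_a)$ with $k\in K$. It is closed under conjugation. As in the proof of Theorem~\ref{thm:abstract}, $u\otimes v\in M$ for all $(u,v)\in\cS$. The eigencomponents
\[(u\otimes v)_\chi=\sum\nolimits_{\alpha+\beta=\chi}\hat u(\alpha)\hat v(\beta)\,\alpha\otimes\beta\]
then lie in $M$ as well. By ergodicity, for each fixed $\chi$ they are all proportional, and for $\chi=0$ they are constant. In particular $\hat u(\chi)\hat v(-\chi)=0$ for $\chi\neq0$.

If $\chi\in\Lambda$, then some pair has $\hat u(\chi)\hat v(0)\neq0$, and some pair has $\hat u(0)\hat v(\chi)\neq0$. By proportionality, every pair in $\cS$ satisfies
\begin{equation}\label{eq:R1}
(u\otimes v)_\chi\neq0\iff\hat u(\chi)\hat v(0)\neq0\iff\hat u(0)\hat v(\chi)\neq0,\qquad\chi\in\Lambda.
\end{equation}
Together with $\hat u(\chi)\hat v(-\chi)=0$, this gives
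\begin{equation}\label{eq:R2}
(u\otimes v)_\chi=0\quad\text{or}\quad(u\otimes v)_{-\chi}=0,\qquad\chi\in\Lambda\setminus\{0\}.
\end{equation}

\subsubsection*{Step 2: a factorization}
Suppose that $\cS'\subseteq\cS$ contains $(1,1)$, is closed under products, conjugation and translations, and has $(u\otimes v)_\chi=0$ for all its pairs and all $\chi\in\Lambda\setminus\{0\}$. Then the functions $u\otimes v$, $(u,v)\in\cS'$, span a factor of $M$, whose eigenvalue group meets $\Lambda$ only in $0$. For $(u,v)\in\cS'$, this group contains the spectrum of $u$ if $\hat v(0)\neq0$, and the spectrum of $v$ if $\hat u(0)\neq0$.

By \eqref{eq:R2}, we may take for $\cS'$ the real valued pairs. We get a group $\Gamma_+$ with $\Gamma_+\cap\Lambda=0$ that contains the spectra of all $|v_a|^2$. By \eqref{eq:R1}, we may next take for $\cS'$ the pairs whose second member has spectrum in $\Gamma_+$. Let $L_Y,L_Z\leq K$ be the annihilators of $\Gamma_Y,\Gamma_Z$. For $l\in L_Z$, the pair $(u_a\overline{\lambda_lu_a},|v_a|^2)$ belongs to $\cS'$. So there is a group $\Gamma_1\leq\Gamma_Y$, with $\Gamma_1\cap\Lambda=0$, that contains the spectra of all the functions $u_a\overline{\lambda_lu_a}$, $l\in L_Z$.

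Let $p_a$ be the part of $u_a$ with spectrum in $\Lambda$. It is the average of $\lambda_lu_a$ over $l\in L_Z$, so $u_a\overline{p_a}$ has spectrum in $\Gamma_1$. The part of $u_a\overline{p_a}$ with spectrum in $\Lambda$ is $|p_a|^2$, which is therefore constant. It is nonzero because $\hat p_a(0)=\hat u_a(0)\neq0$. Thus $u_a=p_as_a$, where $s_a$ has spectrum in $\Gamma_1$ and mean $1$.

By symmetry $v_a=q_at_a$. Here $q_a$ has spectrum in $\Lambda$ and constant nonzero modulus, and $t_a$ has mean $1$ and spectrum in a group $\Gamma_2\leq\Gamma_Z$ with $\Gamma_2\cap\Lambda=0$.

\subsubsection*{Step 3: applying rigidity}
Take finite products $p=\prod_j\lambda_{k_j}p_{a_j}$ and $q=\prod_j\lambda_{k_j}q_{a_j}$. For $l_j\in L_Z$ and $l_j'\in L_Y$, using the translations $k_j+l_j+l'_j$ shows that $(u,v)=(ps,qt)\in\cS$, where
\[s=\prod\nolimits_j\lambda_{k_j+l_j}s_{a_j},\qquad t=\prod\nolimits_j\lambda_{k_j+l'_j}t_{a_j}.\]
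Since $\Gamma_1\cap\Gamma_Z=0$, the average of $s$ over independent $l_j\in L_Z$ is $1$. So we can choose the $l_j$ with $\hat s(0)\neq0$. Likewise we can choose the $l'_j$ with $\hat t(0)\neq0$.

The parts of $u$ and $v$ with spectrum in $\Lambda$ are then the nonzero functions $\hat s(0)p$ and $\hat t(0)q$. Hence $(u\otimes v)_\chi\neq0$ for some $\chi\in\Lambda$, and \eqref{eq:R1} gives $\hat v(0)\neq0$. Now \eqref{eq:R1} and \eqref{eq:R2} give $\hat p(\chi)\hat p(-\chi)=0$ for all $\chi\neq0$. This is \eqref{eq:star} for $p$, with $n=2$.

Theorem~\ref{thm:rigid} therefore applies to the set of all such products $p$. Each $p_a$ has nonzero mean, so it is constant. But the $p_a$ span a dense subspace of the functions with spectrum in $\Lambda$. Hence $\Lambda=0$. \qed

\section{Applications and examples}\label{sct:exm}

The Main Theorem reaches well beyond infinite divisibility. For example, let $\Y$ be a zero-free, bounded, nonconstant stationary process. Then $\Y\oplus\Y$ is $2$-divisible and zero-free, but it is not infinitely divisible, being bounded and nonconstant. In the following situations zeros may be allowed as well.

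\begin{cor}\label{cor:appl}
Let $\X$ be an ergodic stationary $G$-process and $n\geq2$. Each of the following conditions implies that $\X$ is weakly mixing.
\begin{enumerate}
\item $\X$ is $n$-divisible, and $\mathbb{E}e^{\delta|X_g|}<\infty$ for some $\delta>0$.
\item $\X$ is $n$-divisible and nonnegative.
\item Each finite dimensional distribution of $\X$ is that of the coordinatewise maximum of $n$ independent identically distributed vectors.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we find a stationary root and apply the last assertion of Theorem~\ref{thm:abstract}.

In (1), any root of a finite dimensional distribution also has an exponential moment. Its characteristic function is then real analytic, and is determined near $0$, so the root is unique and Lemma~\ref{lem:root} applies. The zeros of this characteristic function are nowhere dense, and $a\mapsto f_a$ is $L^2$-continuous on each finite set of coordinates. So the $f_a$ with nonzero mean span a dense subspace.

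In (2), roots are supported in the nonnegative orthant and are determined by their Laplace transforms, so they are unique. Use the multiplicative family $\exp(-\sum_ga_gx_g)$, $a\geq0$, whose members have positive means.

In (3), the distribution function of a root is the nonnegative $n$-th root of that of $\X$, so the proof of Lemma~\ref{lem:root} applies with maxima in place of sums. Use the family of finite products $\prod_g\mathbf 1_{\{x_g\leq t_g\}}$, whose nonzero members have positive means.
\end{proof}

Part (3) extends the equivalence of ergodicity and weak mixing in \cite[Thm.~1.2]{KS} to all groups and to a single $n$. The next example shows that every metrizable $H$ allowed by Theorem~\ref{thm:class} occurs when $G$ is infinite.

\begin{exm}[Zeros cannot be allowed in general]\label{exm:sharp}
Let an infinite group $G$ act ergodically by affine maps on a compact metrizable abelian group $H$, with $L^2(H)_c=L^2(H)$. List the characters of $H$ as $\chi_1,\chi_2,\dots$, allowing repetitions. Let $p$ be a rapidly decreasing probability density on $\R$ whose characteristic function $\varphi$ is supported in $[-1,1]$. For $h\in H$ put
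\[q_h(x)=p(x)\Big(1+\sum\nolimits_{j\geq1}2^{-j}\operatorname{Re}\big(\chi_j(h)e^{-3ijx}\big)\Big).\]
This is a probability density, with characteristic function
\[\varphi_h(t)=\varphi(t)+\sum\nolimits_{j\geq1}2^{-j-1}\big(\chi_j(h)\varphi(t-3j)+\overline{\chi_j(h)}\varphi(t+3j)\big).\]
For each $t$, at most one term on the right is nonzero.

Pick $h$ according to Haar measure. Given $h$, let the $Y_g$ be independent with densities $q_{g^{-1}h}$. Then $\Y$ is a factor of the product of $H$ with a Bernoulli shift over $G$. The Bernoulli shift is weakly mixing, so by Fact~\ref{fct:hilb} this product is ergodic with Kronecker factor $H$, and
\[Pf_a=\mathbb{E}[f_a(\Y)\mid h]=\prod\nolimits_g\varphi_{g^{-1}h}(a_g).\]
This is always a multiple of a character, and every character appears. So the Kronecker factor of $\Y$ is $H$. By Theorem~\ref{thm:class}, if $nH=H\neq0$ then $\Y^{\oplus n}$ is ergodic and not weakly mixing.

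In particular, take $G=\mathbb{Z}$ acting on $H=\T$ by an irrational rotation. Then for every $n\geq2$ the process $\Y^{\oplus n}$ is ergodic, $n$-divisible and not weakly mixing. All its moments are finite, so the exponential moment in Corollary~\ref{cor:appl}(1) cannot be replaced by polynomial moments.
\end{exm}

The proof of Theorem~\ref{thm:two} applies equally to processes with values in a finite abelian group, with its characters in place of the exponentials. In that setting, the assumption that $G$ is abelian cannot be removed.

\begin{exm}[Different summands over a nonabelian group]\label{exm:quad}
The group $G=\mathrm{SL}_2(\mathbb{F}_8)$ acts on the quadratic forms $ax^2+xy+by^2$ over $\mathbb{F}_8$. It has two orbits, of sizes $36$ and $28$, distinguished by the Arf invariant $\operatorname{Tr}(ab)\in\mathbb{F}_2$. Let $Q$ and $Q'$ be uniform on these two orbits. Fix a nonzero $\xi\in\mathbb{F}_8^2$, and put $Y_g=Q(g\xi)$ and $Z_g=Q'(g\xi)$.

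Both processes are zero-free, because the sum of $(-1)^{\operatorname{Tr}(\alpha a+\beta b)}$ over either orbit equals $32\cdot\mathbf 1_{\{\alpha=\beta=0\}}\pm4$. The form $Q+Q'$ is the square of a nonzero linear form, and $G$ is transitive on such squares. So $\Y\oplus\Z$ is ergodic. However, $\Y\otimes\Z$ is uniform on $36\cdot28=1008$ points while $|G|=504$, so it is not ergodic.
\end{exm}

\appendix
\section{The Hilbert--Mumford criterion for compact groups}\label{app:HM}

We recall the standard derivation of Fact~\ref{fct:HM}. Let $\mathfrak l$ be the Lie algebra of $L$, and $\mathfrak t$ that of a maximal torus. The complexification $L^{\C}=L\exp(i\mathfrak l)$ is a reductive algebraic group with the same invariant polynomials as $L$. The invariant polynomials of a reductive group separate disjoint closed invariant algebraic sets \cite[Ch.~1, \S2]{MFK}, and an orbit has the same Zariski and Euclidean closures. So $0$ lies in the closure of $L^{\C}w$.

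Every element of $\mathfrak l$ is conjugate under $L$ to an element of $\mathfrak t$. Hence there are $k_j\in L$ and self-adjoint operators $E_j\in i\mathfrak t$ with $e^{-E_j}k_jw\to0$. Passing to a subsequence, assume that $k_j\to k$. Suppose that $kw$ has a nonzero component in some weight space of $\mathfrak t$. The corresponding components of $k_jw$ eventually stay away from $0$, so the eigenvalue of $E_j$ on that space tends to $+\infty$. There are finitely many weights, so $D=k^{-1}E_jk$ has the required properties for large $j$.

\end{document}
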